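\documentclass[reqno,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Mmn}{{\mathbb M}^{m\times n}}
\newcommand{\Ms}{{\mathbb M}^{n\times n}_{\rm sym}}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Svar}[1]{{\left|#1\right|_{\rm S}}}
\newcommand{\Ssym}[1]{{\left|#1\right|_{\text{\rm sym-S}}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\Large A short proof of piecewise rank-one approximation\\[1mm] in $BD$ and $BV$}\\[5mm]
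Claude. Autonomous unpublished manuscript\\[5mm]
\begin{minipage}[c]{0.8\textwidth}
{\small \textbf{Abstract.}
Babadjian and Iurlano proved that piecewise rigid maps are strictly dense in $BD$, and piecewise constant maps in vector valued $BV$, when mass is measured by a norm of Schatten-1 type. This note gives a short, self-contained proof of both theorems. It rests on the observation that a symmetric matrix is the average, over all choices of $n$ signs, of explicit rank-one matrices having the same Schatten-1 norm and the same trace as the matrix itself. A smooth map is then approximated by a single formula, valid in every dimension and for every signature of the strain.}
\end{minipage}
\end{center}

\section{Introduction}

By the coarea formula, a scalar function of bounded variation is an $L^1$-limit of functions with finitely many values whose total variations converge to its own. For vector fields this fails if the variation is computed with the Frobenius norm (see \cite{Ambrosio,KR} and \cite[Examples 3.4 and 4.4]{BI}). The derivative of a piecewise constant map only involves rank-one matrices, and what survives in the limit is the largest norm that agrees with the Frobenius norm on these.

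Babadjian and Iurlano \cite[Theorems 3.3 and 4.3]{BI} showed that there is no other obstruction. On a bounded Lipschitz domain, every $BV$ vector field is a strict limit of piecewise constant maps for the Schatten-1 norm $\Svar{\cdot}$. Every field of bounded deformation is a strict limit of piecewise rigid maps for the norm
\[
\Ssym{A}=\Big(\tfrac12\Svar{A}^2+\tfrac12(\tr A)^2\Big)^{1/2},
\]
which comes from \cite{BIR}. Related density theorems for functions with bounded Hessian are proved in \cite{AABU,ABC}.

The purpose of this note is to give a simpler proof of the two theorems of \cite{BI}, under the same hypotheses. The main difficulty lies in the $BD$ case. There, \cite{BI} approximates a linear map by induction on the dimension, through five cases governed by the signs of the eigenvalues. We replace this by one identity. If $A=\sum_i\lambda_i\,e_i\otimes e_i$ is a spectral decomposition and $\sigma\in\{-1,1\}^n$, set
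\[
a_\sigma=\sum_i\sigma_i\sgn(\lambda_i)\sqrt{|\lambda_i|}\,e_i,\qquad
b_\sigma=\sum_i\sigma_i\sqrt{|\lambda_i|}\,e_i .
\]
Then
\begin{equation}\label{eq:intro}
A=2^{-n}\sum_\sigma a_\sigma\otimes b_\sigma,\qquad |a_\sigma||b_\sigma|=\Svar{A},\qquad a_\sigma\cdot b_\sigma=\tr A .
\end{equation}
Every term has the same Schatten norm and the same trace as $A$, so the decomposition loses no mass. To approximate a smooth map, we insert \eqref{eq:intro} in its Taylor polynomial on cubes of side $h$ and round the scalar products $b_\sigma\cdot x$ to multiples of $h^2$. The reduction to smooth maps is a direct mollification. The proof uses no triangulation, no trace or extension theorem on $\partial\Omega$, no Reshetnyak continuity theorem and no result of \cite{BI,BIR}. Since only an upper bound is needed, it is also unnecessary to check that different laminates are mutually singular.

\medskip

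The general plan (regularize, localize, superpose staircases, and check that the interfaces cost little) is that of \cite{BI}. Staircase approximations are classical in the theory of structured deformations \cite{DO,CF,S15}. In that theory, \v{S}ilhav\'y \cite{S17} identified the relaxed bulk density of a purely interfacial energy as a subadditive envelope, a result closely related to the $BV$ theorem. Our mollification combines the textbook approximation up to the boundary \cite[Section 5.3.3]{Evans} with the argument of \cite{AG}. Averaging over signs is a standard device, used for instance in trace estimation \cite{H}. The contribution of this note is its use in the form \eqref{eq:intro}, which we have not found in the literature on this problem, and the short proof that results.

\section{Notation and preliminaries}

\subsection{Matrices}

We write $\Mmn$ for the real $m\times n$ matrices, $\Ms$ for the symmetric ones, and $|\cdot|$ for the Euclidean and Frobenius norms. The Schatten-1 norm $\Svar{A}$ is the sum of the singular values of $A$. The function $\Ssym{\cdot}$ is a norm on $\Ms$, being a Euclidean combination of the norm $\Svar{A}$ and the seminorm $|\tr A|$.

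Let $a\otimes b=ab^T$ and, for $a,b\in\R^n$, let $a\odot b=\frac12(a\otimes b+b\otimes a)$. Then
\begin{equation}\label{eq:rankone}
\Svar{a\otimes b}=|a||b|,\qquad \Svar{a\odot b}=|a||b|,\qquad \tr(a\odot b)=a\cdot b .
\end{equation}
Only the second equality needs a comment. By homogeneity we may take $|a|=|b|=1$. Then $a+b$ and $a-b$ are orthogonal and $4\,a\odot b=(a+b)\otimes(a+b)-(a-b)\otimes(a-b)$, so $4\Svar{a\odot b}=|a+b|^2+|a-b|^2=4$.

Sums over $\sigma$ always run over $\{-1,1\}^n$.

\begin{lem}\label{lem:signs}
For every $A\in\Mmn$ there are vectors $a_\sigma\in\R^m$ and $b_\sigma\in\R^n$ such that
\[
A=2^{-n}\sum_\sigma a_\sigma\otimes b_\sigma,\qquad |a_\sigma|^2=|b_\sigma|^2=\Svar{A}\quad\text{for all }\sigma .
\]
If $A\in\Ms$, they can be chosen so that moreover $\Ssym{a_\sigma\odot b_\sigma}=\Ssym{A}$ for all $\sigma$.
\end{lem}

\begin{proof}
Take a singular value decomposition $A=\sum_{i=1}^r s_i\,f_i\otimes e_i$, where $r\le n$, $s_i>0$, and the families $\{e_i\}$ and $\{f_i\}$ are orthonormal. Set
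\[
a_\sigma=\sum_{i=1}^r\sigma_i\sqrt{s_i}\,f_i,\qquad b_\sigma=\sum_{i=1}^r\sigma_i\sqrt{s_i}\,e_i .
\]
The first formula follows from $2^{-n}\sum_\sigma\sigma_i\sigma_j=\delta_{ij}$, and the second from orthonormality. If $A$ is symmetric, with nonzero eigenvalues $\lambda_i$ and eigenvectors $e_i$, choose $s_i=|\lambda_i|$ and $f_i=\sgn(\lambda_i)e_i$. Then $a_\sigma\cdot b_\sigma=\sum_i\lambda_i=\tr A$. By \eqref{eq:rankone}, $a_\sigma\odot b_\sigma$ has the same Schatten-1 norm and the same trace as $A$.
\end{proof}

\subsection{Measures}

As usual, $\LL^n$ and $\HH^{n-1}$ are the Lebesgue and Hausdorff measures. Let $\Omega\subset\R^n$ be open, let $N$ be a norm on a space of matrices $X$, and let $\M(\Omega;X)$ be the space of finite $X$-valued Radon measures. The variation of $\mu\in\M(\Omega;X)$ with respect to $N$ is the measure $N(\mu)=N\big(\frac{d\mu}{d|\mu|}\big)|\mu|$. It is subadditive in $\mu$, and Jensen's inequality gives $N(\int\rho\,d\mu)\le\int\rho\,dN(\mu)$ for bounded Borel functions $\rho\ge0$. We also use its lower semicontinuity \cite[Theorem 2.38]{AFP}: if $\mu_k\rightharpoonup\mu$ weakly* in $\M(\Omega;X)$, then
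\begin{equation}\label{eq:lsc}
N(\mu)(\Omega)\le\liminf_{k\to\infty}N(\mu_k)(\Omega).
\end{equation}

\subsection{Function spaces}

A map $u\in L^1(\Omega;\R^m)$ belongs to $BV(\Omega;\R^m)$ if $Du$ is a finite measure. When $m=n$, it belongs to $BD(\Omega)$ if $Eu=\frac12(Du+Du^T)$ is a finite measure. For smooth $v$ we write $e(v)=\frac12(\nabla v+\nabla v^T)$. If $w$ is affine on each cell of a locally finite polyhedral partition, the divergence theorem gives
\begin{equation}\label{eq:jump}
Dw=\nabla w\,\LL^n+(w^+-w^-)\otimes\nu\;\HH^{n-1}\res J,
\end{equation}
where $J$ is the union of the faces, $\nu$ is a unit normal to $J$, and $w^\pm$ are the one-sided limits.

\section{Approximation of fields of bounded deformation by piecewise rigid maps}

\begin{defn}
A map $w:\R^n\to\R^n$ belongs to the class $PR(\R^n)$ of \emph{piecewise rigid maps} if $\R^n$ is the union of countably many polyhedra with disjoint interiors, inside each of which $w$ is affine with skew-symmetric gradient.
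\end{defn}

\begin{thm}[{\cite[Theorem 3.3]{BI}}]\label{thm:BD}
Suppose that $\Omega\subset\R^n$ is open, bounded and has Lipschitz boundary. For every $u\in BD(\Omega)$ there are maps $u_k\in PR(\R^n)$, $k\in\N$, such that
\[
u_k\to u\ \text{ in }L^1(\Omega;\R^n),\qquad \Ssym{Eu_k}(\Omega)\to\Ssym{Eu}(\Omega).
\]
\end{thm}

\begin{rem}
By \eqref{eq:rankone}, $\Ssym{a\odot b}^2=\frac12|a|^2|b|^2+\frac12(a\cdot b)^2=|a\odot b|^2$. The partitions constructed below are locally finite, so \eqref{eq:jump} gives $\Ssym{Eu_k}=|Eu_k|$. Thus the Frobenius masses $|Eu_k|(\Omega)$ also tend to $\Ssym{Eu}(\Omega)$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:BD}]
We abbreviate $N=\Ssym{\cdot}$.

\medskip
\noindent{\bf Step 1: smoothing.} We construct $v_\e\in C_c^\infty(\R^n;\R^n)$ such that
\begin{equation}\label{eq:smooth}
v_\e\to u\ \text{ in }L^1(\Omega;\R^n),\qquad \limsup_{\e\to0}\int_\Omega N(e(v_\e))\,dx\le N(Eu)(\Omega).
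\end{equation}
There are finitely many open sets $U_i$ covering $\overline\Omega$, and open balls $B_i$, such that
\[
x+\e B_i\subset\Omega\qquad\text{for all }x\in U_i\cap\Omega\text{ and }\e\in(0,1).
\]
Indeed, near an interior point any small ball around the origin will do. Where $\Omega$ is the epigraph of an $L$-Lipschitz function, take a ball close to the origin in the cone $\{y_n>L|y'|\}$.

Choose nonnegative functions $\varphi_i\in C_c^\infty(U_i)$ and $\rho_i\in C_c^\infty(B_i)$ with $\sum_i\varphi_i=1$ on $\Omega$ and $\int\rho_i\,dx=1$. Set $\rho_{i,\e}=\e^{-n}\rho_i(\cdot/\e)$ and
\[
u_{i,\e}(x)=\int_\Omega\rho_{i,\e}(y-x)\,u(y)\,dy,\qquad v_\e=\sum_i\varphi_i\,u_{i,\e}.
\]
Each $u_{i,\e}$ tends to $u$ in $L^1(\Omega;\R^n)$, hence so does $v_\e$. For $x\in U_i\cap\Omega$, the function $\rho_{i,\e}(\cdot-x)$ has compact support in $\Omega$, so that $e(u_{i,\e})(x)=\int_\Omega\rho_{i,\e}(y-x)\,dEu(y)$. Since $\sum_i\nabla\varphi_i=0$ in $\Omega$, we have there
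\[
e(v_\e)=\sum_i\varphi_i\,e(u_{i,\e})+\sum_i(u_{i,\e}-u)\odot\nabla\varphi_i ,
\]
and the last sum tends to $0$ in $L^1$. By Jensen's inequality and Fubini's theorem,
\[
\int_\Omega N(e(v_\e))\,dx\le\int_\Omega\Big(\sum_i\int_{\R^n}\varphi_i(x)\rho_{i,\e}(y-x)\,dx\Big)\,dN(Eu)(y)+o(1).
\]
The bracket tends to $\sum_i\varphi_i(y)=1$ uniformly on $\Omega$, and \eqref{eq:smooth} follows.

\medskip
\noindent{\bf Step 2: the construction.} Fix $v\in C_c^\infty(\R^n;\R^n)$ and $h\in(0,1)$. From now on, $C$ denotes constants depending only on $v$ and $\Omega$. For $t\in[0,1)$, the staircase
\[
S_t(r)=h^2\big\lfloor h^{-2}r+t\big\rfloor,\qquad r\in\R,
\]
satisfies $|S_t(r)-r|\le h^2$. For $z\in h\Z^n$, let $Q_z=z+[0,h)^n$ and split $\nabla v(z)=A_z+W_z$, with $A_z=e(v)(z)$ and $W_z$ skew-symmetric. Let $a^z_\sigma,b^z_\sigma$ be the vectors given by Lemma \ref{lem:signs} for $A_z$, and define
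\begin{equation}\label{eq:w}
w_t(x)=v(z)+W_z(x-z)+2^{-n}\sum_\sigma S_t\big(b^z_\sigma\cdot(x-z)\big)\,a^z_\sigma\qquad\text{for }x\in Q_z .
\end{equation}
Finitely many hyperplanes cut $Q_z$ into polyhedra inside which the last sum is constant. Hence $w_t\in PR(\R^n)$.

If $S_t$ is replaced by the identity, then by Lemma \ref{lem:signs} the right-hand side of \eqref{eq:w} becomes the Taylor polynomial $v(z)+\nabla v(z)(x-z)$. Since $|a^z_\sigma|=\Svar{A_z}^{1/2}\le C$, we obtain
\begin{equation}\label{eq:unif}
|w_t-v|\le Ch^2\quad\text{in }\R^n,\text{ for all }t\in[0,1).
\end{equation}

\medskip
\noindent{\bf Step 3: the mass.} We claim that, for some $t\in[0,1)$,
\begin{equation}\label{eq:mass}
N(Ew_t)(\Omega)\le\int_\Omega N(e(v))\,dx+Ch .
\end{equation}
Let $\Gamma=\bigcup_z\partial Q_z$. Since $v$ is continuous, \eqref{eq:unif} bounds the jumps of $w_t$ by $Ch^2$. As $\HH^{n-1}(\Omega\cap\Gamma)\le C/h$, formula \eqref{eq:jump} gives
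\begin{equation}\label{eq:faces}
N(Ew_t)(\Omega\cap\Gamma)\le Ch\qquad\text{for all }t.
\end{equation}

If $A_z=0$, then $Ew_t$ vanishes in the interior of $Q_z$. If $A_z\neq0$, then all $b^z_\sigma$ are nonzero, and the derivative of $x\mapsto S_t(b^z_\sigma\cdot(x-z))$ is $b^z_\sigma\,\mu^{z,\sigma}_t$, where
\[
\mu^{z,\sigma}_t=\frac{h^2}{|b^z_\sigma|}\,\HH^{n-1}\res\big\{x\in\R^n:\ b^z_\sigma\cdot(x-z)\in h^2(\Z-t)\big\}.
\]
These parallel hyperplanes are spaced $h^2/|b^z_\sigma|$ apart, and they sweep $\R^n$ exactly once as $t$ runs over $[0,1)$. By Fubini's theorem,
\begin{equation}\label{eq:sweep}
\int_0^1\mu^{z,\sigma}_t(U)\,dt=\LL^n(U)\qquad\text{for every Borel set }U\subset\R^n.
\end{equation}
In the interior of $Q_z$ we have $Ew_t=2^{-n}\sum_\sigma(a^z_\sigma\odot b^z_\sigma)\,\mu^{z,\sigma}_t$, and $N(a^z_\sigma\odot b^z_\sigma)=N(A_z)$ by Lemma \ref{lem:signs}. The triangle inequality therefore yields
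\[
N(Ew_t)(\Omega\setminus\Gamma)\le\Phi(t):=\sum_{z:\,A_z\ne0}N(A_z)\,2^{-n}\sum_\sigma\mu^{z,\sigma}_t(\Omega\cap Q_z).
\]
By \eqref{eq:sweep} and the Lipschitz continuity of $e(v)$,
\[
\int_0^1\Phi(t)\,dt=\sum_zN(A_z)\,\LL^n(\Omega\cap Q_z)\le\int_\Omega N(e(v))\,dx+Ch .
\]
Choosing $t$ such that $\Phi(t)$ does not exceed its mean, and adding \eqref{eq:faces}, we get \eqref{eq:mass}.

\medskip
\noindent{\bf Step 4: conclusion.} Given $k\ge1$, take first $\e$ small in \eqref{eq:smooth}, and then $h$ small in \eqref{eq:unif} and \eqref{eq:mass} with $v=v_\e$. This produces $u_k\in PR(\R^n)$ such that
\[
\|u_k-u\|_{L^1(\Omega)}\le\frac1k,\qquad N(Eu_k)(\Omega)\le N(Eu)(\Omega)+\frac1k .
\]
In particular $Eu_k\rightharpoonup Eu$ weakly* in $\M(\Omega;\Ms)$, and \eqref{eq:lsc} shows that $N(Eu_k)(\Omega)\to N(Eu)(\Omega)$.
\end{proof}

\section{Approximation of fields of bounded variation by piecewise constant maps}

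\begin{defn}
A map $w:\R^n\to\R^m$ belongs to the class $PC(\R^n;\R^m)$ of \emph{piecewise constant maps} if $\R^n$ is the union of countably many polyhedra with disjoint interiors, inside each of which $w$ is constant.
\end{defn}

\begin{thm}[{\cite[Theorem 4.3]{BI}}]\label{thm:BV}
Suppose that $\Omega\subset\R^n$ is open, bounded and has Lipschitz boundary. For every $u\in BV(\Omega;\R^m)$ there are maps $u_k\in PC(\R^n;\R^m)$, $k\in\N$, such that
\[
u_k\to u\ \text{ in }L^1(\Omega;\R^m),\qquad \Svar{Du_k}(\Omega)\to\Svar{Du}(\Omega).
\]
\end{thm}

\begin{proof}
Repeat the proof of Theorem \ref{thm:BD} for $\R^m$-valued maps, with $N=\Svar{\cdot}$ and with $D$, $\nabla$, $\otimes$ in place of $E$, $e$, $\odot$. In Step 2, take $A_z=\nabla v(z)$ and $W_z=0$, so that \eqref{eq:w} defines a piecewise constant map. The only property of the norm used in the four steps is the equality in Step 3, which now reads
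\[
N(a^z_\sigma\otimes b^z_\sigma)=|a^z_\sigma||b^z_\sigma|=N(A_z).
\]
It holds by \eqref{eq:rankone} and the first part of Lemma \ref{lem:signs}.
\end{proof}

\section{Concluding remarks}

Lemma \ref{lem:signs} also gives the convexification formulas of \cite[Lemmas 2.1 and 2.2]{BI}, the second of which is derived there from \cite[Proposition 3.7]{BIR}. If $\psi:\Ms\to\R$ is convex and $\psi(a\odot b)\le|a\odot b|$ for all $a,b$, then
\[
\psi(A)\le2^{-n}\sum_\sigma\psi(a_\sigma\odot b_\sigma)\le2^{-n}\sum_\sigma\Ssym{a_\sigma\odot b_\sigma}=\Ssym{A}.
\]
So $\Ssym{\cdot}$ is the largest such function. The same argument applies to $\Svar{\cdot}$ and the products $a\otimes b$.

\medskip

The decomposition preserves $\Svar{A}$ and $\tr A$ separately. Theorem \ref{thm:BD} therefore holds, with the same proof, for every norm on $\Ms$ that depends only on these two quantities. Examples are $\Svar{\cdot}$ itself and the norms
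\[
\big(\mu\Svar{A}^2+(\lambda+\mu)(\tr A)^2\big)^{1/2},\qquad \mu>0,\quad\lambda+\mu\ge0 .
\]
On matrices $a\odot b$, the latter agree with the square root of the isotropic elastic energy $2\mu|A|^2+\lambda(\tr A)^2$ (compare \cite{BIR}).

\medskip

The question raised in \cite[Section 5]{BI} for general $\mathcal A$-free measures is not addressed here. Step 3 relies on $D$ and $E$ being of first order, so that a mismatch of size $h^2$ between neighbouring cubes produces only a small measure on their common face.

\end{document}
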